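\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Self-Gravitating Relativistic Fluids:\\ A Direct Construction of the Free Phase Boundary\\ in the Transition from Hard to Soft}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The Transition from Hard to Soft}

In \cite{I} Christodoulou modelled a collapsing stellar core by a relativistic fluid with pressure $p=0$ for densities $\rho\leq1$ and $p=\rho-1$ for $\rho\geq 1$. The first regime, the soft phase, is dust. The second, the hard phase, is described by a solution $\phi$ of the wave equation with $\sigma:=\|d\phi\|\geq1$. In spherical symmetry the phases are separated by spacelike curves, across which the fluid is continuous, and by timelike curves, which are shocks and constitute free boundaries.

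In \cite{II} he showed how to continue a free boundary that has already formed. In \cite{III} he constructed the free boundary issuing from a null end point of a spacelike transition from soft to hard.

In \cite{CL} Christodoulou and Lisibach treated the transition from hard to soft. Here the shock starts with zero strength, and the formula for its velocity degenerates to $0/0$. They approximate the problem by regular ones, solve these by \cite{II}, bound the existence times from below with a barrier function, and pass to the limit by the methods of \cite{III}. Second order expansions then identify the initial velocity. Uniqueness needs a further series of estimates for the remainders, together with the uniqueness theorem of \cite{II}.

The present paper obtains the existence and uniqueness theorems of \cite{CL} (Theorems 2.1 and 4.1 there) from one contraction in a space of continuous functions. The idea is to write both phases as a single system, so that the given dust solution becomes an approximate solution of the hard phase equations. The leading error is just the gradient of its density. After this approximate solution is subtracted, the only expansion needed is that of $\rho$, and the shock $x=b(y)$ obeys a small perturbation of the equation $b'+2b/y=\mathrm{const}$.

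The formulation of the problem, including the variables and the coordinates in which the shock is the diagonal, is taken from \cite{I,II,CL}. No existence, uniqueness or compactness result of these papers is used. Part (a) of Proposition \ref{prop} below is due to \cite{CL} and is given a new proof. The singular equation for the shock also appears in \cite{CL}, where it yields the initial velocity and where the sign of its singular term enters the uniqueness proof. Inverting such a term before iterating is the usual device for Fuchsian equations \cite{K}. Iteration along characteristics in an angular domain is classical \cite{LY}, and a shock of initially vanishing strength in a barotropic fluid was constructed by a double iteration in \cite{CL2}.

\medskip
We begin with the equations. Let $r$ be the area radius, $m$ the mass function and $\mu=2m/r$. Let $u$, $v$ be null coordinates increasing toward the future, with $u$ constant on outgoing curves. As in \cite{CL}, $r$ decreases along incoming null curves. Put $\nu=-r_u$ and write the quotient metric as $-4\nu\kappa\,du\,dv$. In the soft phase let $\phi$ be the proper time $\tau$, so that $\sigma=1$ there. In both phases define $\zeta,\eta>0$ and $D$, $P$, $Q$ by
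\[
\phi_u=\nu\zeta,\qquad \phi_v=\kappa\eta,\qquad D=\rho-p,\qquad P=D\zeta^2,\qquad Q=D\eta^2 .
\]
Thus $\sigma^2=\zeta\eta$, while $D=1$ in the hard phase and $D=\rho$ in the soft phase. The energy tensor has components $T_{uu}=\nu^2P$, $T_{uv}=\nu\kappa D$, $T_{vv}=\kappa^2Q$, and both phases satisfy
\begin{equation}\label{U}
\begin{gathered}
r_u=-\nu,\qquad m_u=-2\pi r^2\nu\big[(1-\mu)P+D\big],\qquad \kappa_u=-4\pi r\nu\kappa P,\\
Q_u+\frac{\nu}{\kappa}D_v=\frac{2\nu}{r}\Big[(1+4\pi r^2P)Q-(1-\mu)\sqrt{PQ}\Big],
\end{gathered}
\end{equation}
\begin{equation}\label{V}
\nu_v=\frac{\nu\kappa}{r}(\mu-4\pi r^2D),\qquad
P_v+\frac{\kappa}{\nu}D_u=\frac{2\kappa}{r}\Big[\sqrt{PQ}-(1-4\pi r^2D)P\Big],
\end{equation}
\begin{equation}\label{C}
r_v=(1-\mu)\kappa,\qquad m_v=2\pi r^2\kappa\big[Q+(1-\mu)D\big].
\end{equation}
The equations for $r$ are definitions, and those for $m$, $\kappa$, $\nu$ are the Einstein equations. Those for $P$ and $Q$ follow on multiplying
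\[
(r^2D\phi_u)_v+(r^2D\phi_v)_u=0
\]
by $\phi_u$ and by $\phi_v$. This last equation is the wave equation in the hard phase and the conservation of mass in the soft phase. For $D=1$, \eqref{U}--\eqref{C} is the hard phase system of \cite{I,CL}, written for $\zeta^2$, $\eta^2$. The system keeps its form when $u$ and $v$ are reparametrized, with $\nu\,du$ and $\kappa\,dv$ invariant.

Let $U$ be the fluid velocity, $V$ the outward unit vector orthogonal to it, and $a_\pm=Vr\pm Ur$. Then $1-\mu=a_+a_-$, and $\eta=1/\zeta=a_-$ wherever $\sigma=1$. In comoving coordinates the soft phase has metric $-d\tau^2+e^{2\omega}d\chi^2$ and $U=\p_\tau$.

The data are those of \cite{CL}. A smooth \emph{prior hard phase} is given near a point $N^-$. It has $\sigma=1$ along a smooth curve $\Sigma$ which runs outward from $N^-$, is tangent at $N^-$ to the incoming null direction, and is otherwise spacelike. To the future of $\Sigma$ lies the dust solution $(r,\omega,\rho)$ which has $\rho=1$ on $\Sigma$ and inherits the line element, $\phi$, $r$ and $Ur$ along $\Sigma$. It results from ordinary differential equations along the flow lines, so it is smooth up to and including $N^-$. We normalize $\tau=\chi=0$ and $e^\omega=\frac12$ at $N^-$, and denote by $r_0$ and $a>0$ the values of $r$ and $a_-$ there.

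The incoming and outgoing null curves issuing from $N^-$ are called $C^{*-}$ and $C^-$. Along $C^{*-}$ the prior hard phase prescribes $r=R(\phi)$, where $R$ is smooth and $R'=-1/\zeta$. Equivalently, it prescribes
\[
P=\Pi(r),\qquad \Pi:=(R'\circ R^{-1})^{-2}.
\]

The quantities $r$, $m$, $P$, $Q$, $D$, $\nu\,du$, $\kappa\,dv$ have the same restriction to $\Sigma$ from both sides. To see this, let $\theta_-=\phi_udu$ and $\theta_+=\phi_vdv$ along $\Sigma$. On either side $\theta_++\theta_-=d\phi$, the line element is $-4\theta_+\theta_-$, and $\theta_+-\theta_-$ is positive in the outward direction. These facts determine $\theta_\pm$. The relations $dr=a_+\theta_+-a_-\theta_-$ and $2Ur=a_+-a_-$ then determine $a_\pm$, and with them all the listed quantities. (In \cite{CL} the condition $\rho=1$ on $\Sigma$ is derived from the mass equation. This comes to the same, since $dm=4\pi r^2D\,(Vr)(\theta_+-\theta_-)$ on either side.)

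Extend $r$, $\omega$, $\rho$ smoothly, in any way, to a full neighborhood of $N^-$. Choose null coordinates $x$, $y$ for the extended metric which agree with $\tau-\chi/2$, $\tau+\chi/2$ to first order at $N^-$. The definitions above, with $(x,y)$ in place of $(u,v)$, produce smooth functions
\[
\tilde w=(\tilde r,\tilde m,\tilde\kappa,\tilde Q,\tilde\nu,\tilde P),\qquad
\tilde\nu=a_-\tau_x,\quad \tilde\kappa=\tau_y/a_-,\quad \tilde P=\rho/a_-^2,\quad \tilde Q=\rho a_-^2 .
\]
From here on $\rho$ and $a_-$ refer to this extended dust solution. The functions $\tilde w$ satisfy \eqref{U}--\eqref{C} with $D=\rho$ in the soft phase, and therefore to infinite order at $N^-$. Nothing more is required of the extension.

\begin{proposition}\label{prop}
\emph{(a)} At $N^-$ we have $d\rho=0$ and $\rho_{\tau\tau}=6(Ur/r)^2+4\pi>0$.

\emph{(b)} $\Pi(\tilde r(x,0))-\tilde P(x,0)=O(x^3)$.
\end{proposition}

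\begin{proof}
On each side of $\Sigma$ form the vector fields $\Lb=\nu^{-1}\p_u$ and $L=\kappa^{-1}\p_v$, which do not depend on the choice of null coordinates. Let $T$ be the tangent field of $\Sigma$ with $\nu\,du(T)=1$. On both sides $T=\Lb+sL$, with the same smooth function $s$, and $s=0$ at $N^-$. Write $[\,\cdot\,]$ for the hard value minus the soft value. Subtracting the equations for $Q$ and $P$ in the two phases gives
\[
[\Lb Q]=L\rho,\qquad [LP]=\Lb\rho\qquad\text{on }\Sigma .
\]
At $N^-$, where $T=\Lb$, we obtain $\Lb\rho=T\rho=0$ and $L\rho=T[Q]=0$. Hence $d\rho=0$ there.

Next, $0=T[P]=[\Lb P]+s\,\Lb\rho$ along $\Sigma$, and both factors of the last term vanish at $N^-$. Consequently $[P]$, $[\Lb P]$ and $T[\Lb P]$ vanish at $N^-$, and the last of these equals $[\Lb^2P]$ at that point. Since $\Lb=-d/dr$ along incoming null curves, this is (b).

Finally, the expansion $\Theta=\omega_\tau+2r_\tau/r$ of the dust satisfies the continuity equation $\rho_\tau=-\rho\Theta$ and Raychaudhuri's equation $\Theta_\tau=-\omega_\tau^2-2(r_\tau/r)^2-4\pi\rho$. At $N^-$ the first gives $\Theta=0$ and $\rho_{\tau\tau}=-\Theta_\tau$. The second then gives the stated value.
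\end{proof}

Since $\rho=1$ along $\Sigma$, which is tangent to $\p_x$ at the critical point $N^-$, we also have $\rho_{xx}=0$ there. Using $\p_\tau=\p_x+\p_y$ and $2\p_\chi=\p_y-\p_x$ at $N^-$, we conclude that
\begin{equation}\label{X}
X:=1-\rho=\alpha y(\lambda y-x)+O(|x|^3+|y|^3),
\end{equation}
where
\[
l:=-4\frac{\rho_{\chi\chi}}{\rho_{\tau\tau}}\bigg|_{N^-},\qquad \lambda:=\frac{l-1}{l+1},\qquad \alpha:=\frac{l+1}{4}\,\rho_{\tau\tau}\big|_{N^-}.
\]
As in \cite{CL}, we consider the case $l>1$, which is the one that gives rise to a free boundary. Then $\alpha>0$ and $0<\lambda<1$. By the Morse lemma the set $\rho=1$ consists near $N^-$ of two smooth curves. One contains $\Sigma$. The other is tangent to $x=\lambda y$, and on it the flow lines first regain unit density. Let $\mathscr V$ be the closed wedge between $C^-$ and this second curve. Near $N^-$ it is given by $0\leq x\leq\lambda y+O(y^2)$, and $\rho<1$ in its interior.

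Consider a timelike curve $\mathscr B:\chi=\chi_*(\tau)$ in $\mathscr V$, with velocity $\beta=e^\omega d\chi_*/d\tau$ relative to the dust. Along it
\begin{equation}\label{beta}
\tau_x\,dx=\tfrac12(1-\beta)\,d\tau,\qquad \tau_y\,dy=\tfrac12(1+\beta)\,d\tau .
\end{equation}
The jump conditions require that $r$, $m$, $\nu\,du$, $\kappa\,dv$ have the same restriction to $\mathscr B$ from both sides, and that
\begin{equation}\label{RH}
(P-\tilde P)\,\nu\,du=X\kappa\,dv,\qquad (Q-\tilde Q)\,\kappa\,dv=X\nu\,du\qquad\text{along }\mathscr B .
\end{equation}
In the hard phase between $C^{*-}$ and $\mathscr B$, choose null coordinates with $u=v=\tau$ on $\mathscr B$. The hard region is then a triangle $\mathscr U(\tau_1):=\{0\leq v\leq u\leq\tau_1\}$, and $C^{*-}$ is its side $v=0$. By \eqref{beta}, the jump conditions take on the diagonal the form used in \cite{II,CL}:
\begin{equation}\label{J}
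\begin{gathered}
r=\tilde r,\qquad m=\tilde m,\qquad \nu=\frac{a_-}{2}(1-\beta),\qquad \kappa=\frac{1+\beta}{2a_-},\\
a_-^2\zeta^2=\rho+X\,\frac{1+\beta}{1-\beta},\qquad \frac{\eta^2}{a_-^2}=\rho+X\,\frac{1-\beta}{1+\beta}.
\end{gathered}
\end{equation}
The \emph{formation problem} is the following.

\medskip
\emph{Find $\chi_*\in C^1[0,\tau_1]$ with $\chi_*(0)=0$, whose graph $\mathscr B$ is timelike and lies in the interior of $\mathscr V$, where $\rho<1$, for $\tau>0$. Find also functions $r,m,\phi\in C^1$ and $\nu,\kappa,\zeta,\eta\in C^0$ on $\mathscr U(\tau_1)$ which solve the hard phase equations with $\sigma\geq1$, satisfy \eqref{J} for $\tau>0$, and have $\phi(0,0)=0$ and $r=R(\phi)$ on $v=0$.}

\medskip\noindent
The derivatives that occur in the equations are understood to exist. No condition is imposed on $\beta(0)$.

\section{Existence}

Near $N^-$ we use $y$ in place of $\tau$ as the parameter on $\mathscr B$. Thus $\mathscr B$ is a graph $x=b(y)$, and $u=v=y$ on it. Put
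\[
c=b',\qquad b(u)=\int_0^uc,\qquad w=(r,m,\kappa,Q,\nu/c,P),
\]
where $c=c(u)$. The index $I$ will run over the first four components $r,m,\kappa,Q$, and the index $J$ over the last two, which we label $\nu$, $P$. Let $F_I$, $F_J$ be the right hand sides of \eqref{U}, \eqref{V} for $D=1$. All of them are proportional to $\nu$, except $F_P$, which does not contain $\nu$. So in the hard phase \eqref{U} and \eqref{V} read
\[
\p_uw_I=cF_I(w),\qquad \p_vw_J=F_J(w).
\]

We look for $w$ in the form
\[
w(u,v)=\tilde w(b(u),v)+W(u,v).
\]
Define smooth functions of $(x,y,W)$ near the origin by
\[
G_I=F_I(\tilde w+W)-\p_x\tilde w_I,\qquad G_J=F_J(\tilde w+W)-\p_y\tilde w_J,\qquad q=\tilde\nu/\tilde\kappa,
\]
and, for $y=0$,
\[
G_0=-(\tilde\nu+W_\nu)\,\Pi'(\tilde r+W_r)-\p_x\tilde P .
\]
By the value of $G$, $q$ or $X$ at a point $(u,v)$ we mean its value at $(b(u),v,W(u,v))$. The equations become $\p_uW_I=cG_I$ and $\p_vW_J=G_J$. The initial condition $P=\Pi(r)$ becomes $W_P(0,0)=0$ together with $\p_uW_P=cG_0$ on $v=0$. The jump conditions become $W_r=W_m=W_\kappa=W_\nu=0$, $W_Q=cqX$ and $cqW_P=X$ on the diagonal. In integrated form, all this says
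\begin{equation}\label{sys}
W=\bar W\quad\text{on }\mathscr U(\varepsilon),\qquad cq\bar W_P=X\quad\text{on }u=v,
\end{equation}
where
\begin{equation}\label{map}
\begin{aligned}
\bar W_I(u,v)&:=\int_v^u(cG_I)(u',v)\,du'\qquad(I=r,m,\kappa),\\
\bar W_Q(u,v)&:=(cqX)(v,v)+\int_v^u(cG_Q)(u',v)\,du',\\
\bar W_\nu(u,v)&:=-\int_v^uG_\nu(u,v')\,dv',\\
\bar W_P(u,v)&:=\int_0^u(cG_0)(u',0)\,du'+\int_0^vG_P(u,v')\,dv' .
\end{aligned}
\end{equation}
The two remaining equations \eqref{C} will be recovered in Lemma \ref{constraints}.

Recall that $\tilde w$ satisfies \eqref{U}, \eqref{V} with $D=1-X$ to infinite order at the origin, and that $X$ vanishes there to second order. Hence at $W=0$, up to terms of second order in $(x,y)$, we have $G_P=\rho_x/q$ and $G_Q=q\rho_y$, while the other $G_I$, $G_J$ are zero. Moreover $G_0(x,0)$ is the derivative of the function in Proposition \ref{prop}(b), and $q=a^2$ at the origin. By \eqref{X}, therefore,
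\begin{equation}\label{G}
G_P\equiv\alpha a^{-2}y,\qquad G_Q\equiv\alpha a^2(x-2\lambda y),\qquad G_r\equiv G_m\equiv G_\kappa\equiv G_\nu\equiv G_0\equiv0
\end{equation}
modulo terms which are $O(x^2+y^2+|W|)$.

Let $\mathscr X_\varepsilon$ be the set of pairs of continuous functions $c$ on $[0,\varepsilon]$ and $W$ on $\mathscr U(\varepsilon)$ with
\[
|c|\leq1,\qquad |W(u,v)|\leq u^{3/2}.
\]
It is complete for the distance $\mathsf d=\sup|\Delta c|+\sup u^{-3/2}|\Delta W|$, where $\Delta$ denotes the difference between two elements.

\begin{lemma}\label{fixed}
For every sufficiently small $\varepsilon$, the system \eqref{sys} has exactly one solution in $\mathscr X_\varepsilon$. With $c_0:=2\lambda/3$, this solution satisfies $c=c_0+O(u)$, $W=O(u^2)$ and
\begin{equation}\label{lead}
W_P=\frac{\alpha}{2a^2}\,v^2+O(u^3),\qquad W_Q=\frac{\alpha a^2c_0^2}{2}\,(u^2-6uv+6v^2)+O(u^3).
\end{equation}
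\end{lemma}

\begin{proof}
For $k\geq0$, write $\cO_k$ for a function $g$ on $\mathscr U(\varepsilon)$, depending on $(c,W)\in\mathscr X_\varepsilon$, such that
\[
|g|\leq Cu^k,\qquad |\Delta g|\leq Cu^k\,\mathsf d,
\]
with $C$ independent of $\varepsilon$. Thus $c$ and $b/u$ are $\cO_0$, $b$ and $v$ are $\cO_1$, and $W$ is $\cO_{3/2}$. A smooth function of $(b,v,W)$ is $\cO_0$. Orders add under multiplication, and $(1+\cO_k)^{-1}=1+\cO_k$ if $k>0$ and $\varepsilon$ is small. Since $v\leq u$, evaluation at $(v,v)$ or $(u,u)$ preserves the order, and each integration in \eqref{map} raises it by one.

By Taylor's formula, each remainder in \eqref{G} is a sum of smooth multiples of $x^2$, $xy$, $y^2$ and the components of $W$. So it is $\cO_{3/2}$. In the same way $q=a^2+\cO_1$ and $X=\alpha v(\lambda v-b)+\cO_3$. Inserting this in \eqref{map} gives
\begin{equation}\label{Wbar}
\bar W=\cO_2,\qquad \bar W_P=\frac{\alpha}{2a^2}\,v^2+\cO_{5/2}.
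\end{equation}
In particular $\bar W_P(u,u)>0$ for $u>0$, and
\begin{equation}\label{f}
f(u):=\frac{X}{q\bar W_P}(u,u)+\frac{2b(u)}{u}=2\lambda+\cO_{1/2}.
\end{equation}
We set $f(0)=2\lambda$, so that $f$ is continuous. The second equation of \eqref{sys} says that $b'+2b/u=f$, that is, $(u^2b)'=u^2f$. This is equivalent to $c=\bar c$, where
\begin{equation}\label{cbar}
\bar c(u):=\frac{d}{du}\left(\frac1{u^2}\int_0^us^2f(s)\,ds\right)=f(u)-\frac{2}{u^3}\int_0^us^2f(s)\,ds=c_0+\cO_{1/2}.
\end{equation}

The solutions of \eqref{sys} in $\mathscr X_\varepsilon$ are thus the fixed points of $(c,W)\mapsto(\bar c,\bar W)$. By \eqref{Wbar} and \eqref{cbar},
\[
|\bar c-c_0|+u^{-3/2}|\bar W|\leq C\sqrt\varepsilon,\qquad |\Delta\bar c|+u^{-3/2}|\Delta\bar W|\leq C\sqrt\varepsilon\,\mathsf d .
\]
As $0<c_0<2/3$, for small $\varepsilon$ this map is a contraction of $\mathscr X_\varepsilon$ into itself.

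At the fixed point $W=\bar W=O(u^2)$, so the remainders in \eqref{G} are in fact $O(u^2)$. The errors in the expansion of $\bar W_P$ and in \eqref{f}, \eqref{cbar} improve accordingly to $O(u^3)$ and $O(u)$. Finally, \eqref{map} and \eqref{G} give
\[
W_Q=\alpha a^2c_0\Big[(\lambda-c_0)v^2+\int_v^u(c_0u'-2\lambda v)\,du'\Big]+O(u^3),
\]
which is the second formula of \eqref{lead}, because $\lambda=3c_0/2$.
\end{proof}

Since $0<c_0<\lambda$, for small $\varepsilon$ we have $c>0$, and the curve $\mathscr B:x=b(y)$ lies in the interior of $\mathscr V$ for $0<y\leq\varepsilon$. The fixed point defines continuous positive functions $r$, $\nu$, $\kappa$, $\zeta=\sqrt P$, $\eta=\sqrt Q$ and a continuous function $m$. They satisfy \eqref{U} and \eqref{V} with $D=1$, the jump conditions, and $P=\Pi(r)$ on $v=0$.

\begin{lemma}\label{constraints}
The functions $r$, $m$ are $C^1$ and satisfy \eqref{C} with $D=1$. There is a $C^1$ function $\phi$ with $\phi_u=\nu\zeta$, $\phi_v=\kappa\eta$ and $\phi(0,0)=0$.
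\end{lemma}

\begin{proof}
The values of $r$ and $m$ on the diagonal are $C^1$, and $\nu_v$, $P_v$ are continuous. The $u$-equation for $r$ is a quadrature, and that for $m$ is linear in $m$. Their explicit solutions show that $r,m\in C^1$ and that both equations may be differentiated with respect to $v$. Put
\[
\delta_1=r_v-(1-\mu)\kappa,\qquad \delta_2=m_v-2\pi r^2\kappa(Q+1-\mu).
\]
Differentiate $r=\tilde r$ and $m=\tilde m$ along $\mathscr B$, using the soft phase equations on the right hand sides. This gives, on the diagonal, $\delta_1=0$ and
\[
\delta_2=2\pi r^2\big\{(1-\mu)(\nu W_P-\kappa X)-(\kappa W_Q-\nu X)\big\},
\]
which is zero by \eqref{RH}.

From \eqref{U} we have $r\mu_u=\nu\mu-4\pi r^2\nu[(1-\mu)P+1]$. Hence $\p_u\delta_1=-\nu_v+\kappa\mu_u-(1-\mu)\kappa_u=0$, and $\delta_1$ vanishes identically. It follows that
\[
r\mu_v=2\delta_2+4\pi r^2\kappa Q-\kappa(1-\mu)(\mu-4\pi r^2).
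\]
With $Y=r\nu\kappa\big[4\pi r^2PQ-2(1-\mu)\sqrt{PQ}\big]$, equations \eqref{U} and \eqref{V} now yield
\[
(r^2\kappa Q)_u=Y,\qquad \big(r^2\nu(1-\mu)P\big)_v=-Y-2r\nu P\,\delta_2 .
\]
In $\p_u\delta_2$ the terms $(2\pi r^2r_u)_v$ and $(2\pi r^2r_v)_u$ cancel, leaving
\[
\p_u\delta_2=-2\pi\big\{\big(r^2\nu(1-\mu)P\big)_v+(r^2\kappa Q)_u\big\}=4\pi r\nu P\,\delta_2 .
\]
Thus $\delta_2$ vanishes identically as well. Finally, \eqref{U} and \eqref{V} give
\[
(\nu\zeta)_v=\frac{\nu\kappa}{r}\big[\eta-(1-\mu)\zeta\big]=(\kappa\eta)_u ,
\]
so the form $\nu\zeta\,du+\kappa\eta\,dv$ has a $C^1$ primitive.
\end{proof}

\begin{theorem}\label{existence}
Let the data be as in Section 1, with $l>1$. Then the formation problem has a solution for some $\tau_1>0$. The curve $\mathscr B$ is $C^1$ on $[0,\tau_1]$, lies in the interior of $\mathscr V$ for $\tau>0$, and has velocity $0<\beta<1$, with
\[
\beta(0)=\beta_0:=\frac{5+l}{5l+1}.
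\]
The functions $r$, $m$, $\phi$ are $C^1$ and $\nu$, $\kappa$, $\zeta$, $\eta$ are continuous on $\mathscr U(\tau_1)$. Moreover $\sigma>1$ everywhere except at $N^-$, where $\sigma=1$.
\end{theorem}

\begin{proof}
Lemmas \ref{fixed} and \ref{constraints} provide a solution of the hard phase equations and the jump conditions, with the stated regularity. On $v=0$ we have $d\phi/dr=-\sqrt{\Pi(r)}$, and $\phi=0$ at $r=r_0$. Hence $r=R(\phi)$ there. By \eqref{beta},
\begin{equation}\label{cbeta}
\frac{1-\beta}{1+\beta}=\frac{\tau_x}{\tau_y}\,c .
\end{equation}
Since $\tau_x=\tau_y$ at $N^-$, we get $\beta(0)=(1-c_0)/(1+c_0)=\beta_0$. So $0<\beta<1$ for small $\varepsilon$.

As $\tilde P\tilde Q=\rho^2$, we have $\sigma^4=PQ=\rho^2+a^2W_P+a^{-2}W_Q+O(u^3)$. Substituting \eqref{X} and \eqref{lead} gives
\[
\sigma^4=1+\frac\alpha2\Big[(1-c_0)^2v^2+c_0^2(u^2-v^2)+2c_0(2-3c_0)\,v(u-v)\Big]+O(u^3).
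\]
Because $0\leq v\leq u$ and $0<c_0<2/3$, the bracket is at least $\min(c_0,1-c_0)^2u^2$. Hence $\sigma>1$ for $0<u\leq\varepsilon$ if $\varepsilon$ is small, and $\sigma(0,0)=1$.

Along $\mathscr B$, $\tau$ is a $C^1$ function of $y$ with positive derivative. Reparametrizing both $u$ and $v$ by this function preserves the regularity and brings the solution to the coordinates of the formation problem.
\end{proof}

\section{The Local Form of the Shock}

The expansions of \cite[Section 3]{CL} can be read off from the construction. Lemma \ref{fixed} and \eqref{cbeta} give $\beta=\beta_0+O(\tau)$. Along $\mathscr B$, therefore, $y=(1+\beta_0)\tau+O(\tau^2)$, and by \eqref{X}
\[
\chi_*=2\beta_0\tau+O(\tau^2),\qquad \rho=1-A\tau^2+O(\tau^3),\qquad A:=\frac{\alpha\lambda}{3}(1+\beta_0)^2 .
\]
Insert these in \eqref{J} and in $d\phi/d\tau=\nu\zeta+\kappa\eta$. We obtain along $\mathscr B$
\[
\frac{1}{a_-\zeta}=1-\frac{\beta_0A}{1-\beta_0}\,\tau^2+O(\tau^3),\qquad
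\phi=\tau-\frac{\beta_0^2A^2}{10(1-\beta_0^2)}\,\tau^5+O(\tau^6),
\]
while $r(\tau,0)=r_0-\frac a2(1-\beta_0)\tau+O(\tau^2)$ along $C^{*-}$. In the notation of \cite{CL}, $\rho_{\tau\tau}|_{N^-}=4i_0$ and $\alpha=2i$.

\section{Uniqueness}

\begin{theorem}\label{uniqueness}
Two solutions of the formation problem on $[0,\tau_1]$, $\mathscr U(\tau_1)$ which correspond to the same soft phase solution and the same data along $C^{*-}$ coincide. Here $\tau_1$ need not be small.
\end{theorem}

\begin{proof}
We first show that near $N^-$ every solution is the one of Lemma \ref{fixed}. Since $\mathscr B\subset\mathscr V$, we have $\beta(0)\geq0$. So $y$ is an admissible parameter near $N^-$, and $0\leq c(0)\leq\lambda<1$. For $u>0$ we have $c>0$, because $\mathscr B$ is timelike. The first equation of \eqref{V} and the jump conditions give
\[
\frac{\nu(u,v)}{c(u)}=\tilde\nu(b(u),u)\exp\Big(-\int_v^u\frac{\kappa}{r}(\mu-4\pi r^2)(u,v')\,dv'\Big),
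\]
so $\nu/c$ extends continuously to the origin even if $c(0)=0$. Thus $W$ is continuous, it vanishes at the origin by the initial and jump conditions, and $(c,W)$ satisfies \eqref{sys}.

Let $M(s)=\sup_{\mathscr U(s)}|W|$. Near the origin $|G|\leq C(u+|W|)$ and $|X|\leq Cu^2$, so \eqref{map} gives $M(s)\leq Cs^2+CsM(s)$. Hence $M(s)\leq s^{3/2}$ for small $s$, and $(c,W)\in\mathscr X_\varepsilon$ for small $\varepsilon$. By Lemma \ref{fixed}, the two solutions agree on $[0,\tau_0]$, $\mathscr U(\tau_0)$ for some $\tau_0>0$.

Away from $N^-$ the problem is not degenerate, and Gronwall's inequality suffices. Return to the coordinates with $u=v=\tau$ on the shock. Let $\Delta$ denote the difference of the two solutions, and set
\[
z=(r,m,\kappa,Q),\qquad H(u)=|\Delta\chi_*(u)|+|\Delta r(u,0)|+\int_0^u|\Delta z(u,v)|\,dv .
\]
Both solutions take values in a compact set on which the right hand sides of the equations are Lipschitz. On $[\tau_0,\tau_1]$, the quantities $X$ and $1\pm\beta$ are bounded below by a positive constant along both shocks.

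We have $|\Delta P(u,0)|\leq C|\Delta r(u,0)|$, and the equation for $P$ does not involve $\nu$. Gronwall's inequality in $v$ therefore gives
\[
\sup_v|\Delta P(u,v)|\leq CH(u).
\]
By \eqref{J}, $(1+\beta)/(1-\beta)=(a_-^2P-\rho)/X$ on the diagonal, so $|\Delta\beta(u)|\leq CH(u)$. The remaining conditions in \eqref{J} then bound $|\Delta z(u,u)|$ and $|\Delta\nu(u,u)|$ by $CH(u)$. Integrating the equation for $\nu$ from the diagonal, we obtain
\[
\sup_v|\Delta\nu(u,v)|\leq CH(u).
\]
For $u\leq\tau_0$ these bounds hold trivially. Now integrate $d\chi_*/d\tau=e^{-\omega}\beta$ and the equations \eqref{U}. This yields
\[
H(u)\leq C\int_0^uH(u')\,du'+\int_0^u|\Delta z(v,v)|\,dv+C\int_0^u\!\!\int_0^{u'}\big(|\Delta z|+|\Delta\nu|+|\Delta P|\big)(u',v)\,dv\,du',
\]
and the right hand side is at most $C\int_0^uH$. Hence $H=0$ on $[0,\tau_1]$. It follows that the two shocks coincide, as do $z$, $\nu$, $P$, and therefore $\zeta$, $\eta$ and $\phi$.
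\end{proof}

\end{document}
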